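# A characterization of the exactness properties stable under the pro-completion

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a constructible exactness property is stable under the pro-completion if and only if it can be axiomatized by sequents with acyclic premises. The theorem applies to finitely complete categories, to regular categories and to finitely bicomplete categories. In the last case it implies that stability under the pro-completion is equivalent to stability under the ind-completion. We also decide the five cases left open by Jacqmin and Janelidze. Being regular protomodular is stable, while being Mal'tsev, protomodular, strongly protomodular or Gumm is not. In fact, there is a protomodular category with no conservative finite limit preserving functor to any complete Mal'tsev category.

## Introduction

Passing from a small finitely complete category $\mathbb C$ to its pro-completion $\mathrm{Pro}(\mathbb C)$ supplies all limits and colimits, as profinite groups do for finite groups. This is useful to the extent that $\mathrm{Pro}(\mathbb C)$ resembles $\mathbb C$, so one wants to know which exactness properties survive the passage. Regularity does [4], and so do coregularity [11] and extensivity [9]. Barr-exactness does not, as finite sets and Stone spaces show (see [10] for a recent model-theoretic account).

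Jacqmin and Janelidze [17] unified the positive results. They express an exactness property by *sequents*, each saying that every structure of one kind, the *premise*, extends to a structure of a larger kind. For properties of categories, they prove stability when the extension is functorial and the premise is *unconditional*, that is, merely a diagram indexed by a finite category. Their condition is sufficient, and they list five properties whose stability it leaves undecided [17, §6.6].

In this paper we give a necessary and sufficient condition. Roughly, a premise is *acyclic* if it can be cut into blocks, each freely built from a finite diagram by limits and colimits, so that the arrows between blocks form no oriented cycle. Arbitrary equations between blocks are allowed. Our characterization theorem says that **a constructible exactness property is stable under the pro-completion if and only if it is equivalent to one with acyclic premises.** We also prove the following:

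- For finitely bicomplete categories, the same constructible properties are stable under the pro-completion and under the ind-completion.
- For such categories, the condition of [17] is necessary, up to equivalence, when the premises mention only limits or only colimits. It is not necessary in general.
- Stability of a finitely axiomatized property always has a finite certificate, but it is undecidable.
- Of the five open properties, only regular protomodularity is stable.
- For Mal'tsev and protomodular categories, no other completion can replace the pro-completion. In particular, the embedding theorem for regular Mal'tsev categories [15] has no analogue with a complete Mal'tsev target once regularity is dropped.

Constructibility, a notion from [17], means that the extension is built from limits, colimits and induced morphisms, on which conditions are then imposed. The characterization concerns categories having the types of finite colimits that the property mentions. We treat properties of categories, and not the properties of a fixed internal structure that are also considered in [17].

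The closest precedents, apart from [17], are in lattice theory. Baker and Hales [3] showed that Whitman's condition passes from a lattice to its ideal lattice, and the idea of forbidding cycles among hypotheses goes back to their work. Grätzer, Platt and Sands [13] showed that semidistributivity does not pass. The saturation argument in our Steps 7 and 8 is of the kind used by Makkai [19] to prove completeness theorems for sketches.

## 1. Exactness properties and acyclicity

### 1.1. Sketches and sequents

A *sketch* is a finite graph with finitely many commutativity conditions and convergence conditions. The former equate two parallel paths, possibly empty. The latter declare a finite cone or cocone to be a limit or a colimit. An *$\mathcal A$-structure* in a category $\mathbb E$ is a graph morphism $\mathcal A\to\mathbb E$ that makes the conditions of the sketch $\mathcal A$ true. These structures and their natural transformations form a category $\mathcal A\mathbb E$.

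A *sequent* $\mathcal A\vdash\mathcal B$, with *premise* $\mathcal A$, is an inclusion of sketches. This is an $\varnothing$-sequent in the language of [17]. A category $\mathbb E$ *satisfies* it if the restriction functor $\mathcal B\mathbb E\to\mathcal A\mathbb E$ is surjective on objects. It satisfies it *functorially* if that functor has a right inverse.

We use *transport* freely [17, Lemmas 1.1 and 1.2]. If $H$ is a $\mathcal B$-structure, any isomorphism $H|_{\mathcal A}\to G$ extends, by identities at the other vertices, to an isomorphism $H\to H'$ with $H'|_{\mathcal A}=G$. In particular, a right inverse of restriction up to natural isomorphism can be made strict.

### 1.2. Settings

Let $\mathcal H$ be a finite graph without oriented cycles. The *limit figure* with *base* $\mathcal H$ is the sketch obtained by adding to $\mathcal H$ a new cone, declared to be a limit. *Colimit figures* are dual. Excluding cycles loses nothing, since they can be removed from a diagram by doubling its vertices along identity arrows. The *coimage figure*, whose base is a single arrow, consists of that arrow, its kernel pair and the coequalizer of this pair.

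A *setting* $\Phi$ is a set of figures, taken up to isomorphism, that contains all limit figures. A *$\Phi$-category* is a locally small category in which every diagram on the base of a figure of $\Phi$ extends to a structure on that figure. The main settings are:

- $\Phi_{\rm lex}$, the limit figures, for finitely complete categories;
- $\Phi_{\rm reg}$, the limit figures and the coimage figure, for regular categories;
- $\Phi_{\rm bi}$, the limit and colimit figures, for finitely bicomplete categories.

A *$\Phi$-sketch* is a sketch whose convergence conditions are given by finitely many graph morphisms from figures of $\Phi$, called its *marked figures*. From now on, a *condition* is a commutativity condition or a marked figure.

### 1.3. Constructibility

Following [17, §1.7], a sequent of $\Phi$-sketches is *constructible* if it is a finite composite of steps of the following kinds.

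- **(C1)** Add a condition on existing vertices and arrows.
- **(C2)** Add a new arrow and equate it to an existing path.
- **(C3)** Add a marked figure on an existing base, all its other vertices and arrows being new.
- **(C4)** Add a new arrow, with its defining equations, induced by a marked limit or colimit from a cone or cocone whose commutativity conditions are present.

Every $\Phi$-category satisfies the steps (C2)–(C4). A *$\Phi$-property* is a set of constructible sequents of $\Phi$-sketches. Two $\Phi$-properties are *equivalent* if the same $\Phi$-categories satisfy them.

**Lemma 1.1.** *Let $\mathcal A\vdash\mathcal B$ be constructible.*

(a) *The restriction functor $\mathcal B\mathbb E\to\mathcal A\mathbb E$ is fully faithful. If $\mathbb E$ satisfies the sequent, then it does so functorially, and it satisfies each step.*

(b) *Let $F$ be a conservative functor between $\Phi$-categories that preserves the figures of $\Phi$. If $M$ is an $\mathcal A$-structure and $FM$ extends to $\mathcal B$, then $M$ extends to $\mathcal B$.*

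(c) *A $\Phi$-category satisfies the sequent if and only if all its small full subcategories closed under the figures of $\Phi$ do.*

*Proof.* (a) Full faithfulness holds for each step, by the universal properties. The other claims follow by transport.

(b) The functor $F$ is faithful and reflects the figures of $\Phi$. Extend $M$ step by step. By (a), its image stays isomorphic to the corresponding part of the extension of $FM$. Hence the conditions added in steps (C1) hold.

(c) Use (b) and the fact that every finite diagram lies in such a subcategory. ∎

By (c), equivalence of $\Phi$-properties can be tested on small categories.

**Example 1.2.** We recall three properties of a finitely complete category [5, 7].

- It is *Mal'tsev* if every relation is difunctional.
- It is *protomodular* if, for every $p\colon A\to B$ with section $s$ and every $f\colon B'\to B$, the projection $\pi\colon B'\times_BA\to A$ and $s$ are jointly strongly epic. In a pointed category it suffices to take $B'=0$. Protomodular categories are Mal'tsev.
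- It is *Gumm* if, for equivalence relations $\rho,\sigma,\kappa$ on an object with $\rho\wedge\sigma\le\kappa\le\rho$, the relations $a\,\kappa\,b$, $a\,\sigma\,c$, $b\,\sigma\,d$, $c\,\rho\,d$ between generalized elements imply $c\,\kappa\,d$.

Each says that, under finite limit hypotheses, a morphism between finite limits is invertible. Invertibility is expressed by the limit figure on one vertex, so these are $\Phi_{\rm lex}$-properties.

### 1.4. Acyclicity

A *shape* is a sketch without convergence conditions that presents a finite category. A *block* is a $\Phi$-sketch $\mathcal Z$ for which there is a constructible sequent $\mathcal J\vdash\mathcal Z$, with $\mathcal J$ a shape, satisfied by all $\Phi$-categories. Shapes, figures of $\Phi$ and finite disjoint unions of blocks are blocks.

A $\Phi$-sketch is *acyclic* if its vertices can be partitioned into sets $\mathcal Z_1,\dots,\mathcal Z_r$ so that:

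1. each $\mathcal Z_i$, with all the arrows and conditions among its vertices, is a block;
2. each marked figure lies in one $\mathcal Z_i$;
3. there is no arrow from $\mathcal Z_j$ to $\mathcal Z_i$ for $i<j$.

A $\Phi$-property is *acyclic* if all its premises are. It is *unconditional* if all its premises are underlying sketches of finite categories. This is the condition "unconditional of finite kind" of [17], and such a premise is a single block.

**Example 1.3.** Work in $\Phi_{\rm reg}$. Let $\mathcal Z_1$ consist of $p,s,f$ as in Example 1.2, with $ps=1$, and of the pullback $B'\times_BA$. Let $\mathcal Z_2$ consist of an arrow $M\to Y$, the coequalizer $I$ of its kernel pair, and the induced arrow $i\colon I\to Y$. Add arrows and equations
$$v\colon A\to Y,\qquad a\colon B'\times_BA\to I,\qquad b\colon B\to I,\qquad ia=v\pi,\qquad ib=vs.$$
This sketch is acyclic. Consider the constructible sequent saying that the pullback of $i$ along $v$ is invertible. In a regular category, $i$ ranges over all monomorphisms. So a regular category satisfies this sequent exactly when it is protomodular.

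## 2. The characterization theorem

Fix a setting $\Phi$. A $\Phi$-property is *stable under the pro-completion*, or simply *stable*, if $\mathrm{Pro}(\mathbb C)$ has it whenever a small $\Phi$-category $\mathbb C$ does.

Our first theorem does not require constructibility.

**Theorem 2.1.** *Let $\mathcal A\vdash\mathcal B$ be any sequent whose premise is an acyclic $\Phi$-sketch. If a small $\Phi$-category $\mathbb C$ satisfies it functorially, then so does $\mathrm{Pro}(\mathbb C)$.*

We can now state the characterization theorem.

**Theorem 2.2.** *For a $\Phi$-property $\Sigma$, the following are equivalent:*

(i) *$\Sigma$ is stable under the pro-completion;*

(ii) *$\Sigma$ is equivalent to an acyclic $\Phi$-property.*

*If $\Sigma$ is finite, the property in (ii) can be chosen finite.*

**Corollary 2.3.** *A $\Phi_{\rm bi}$-property is stable under the pro-completion if and only if it is stable under the ind-completion.*

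*Proof.* The dual of an acyclic $\Phi_{\rm bi}$-sketch is acyclic, with the order of the blocks reversed. So a property satisfies (ii) exactly when its dual does. Now use $\mathrm{Ind}(\mathbb C)=\mathrm{Pro}(\mathbb C^{\rm op})^{\rm op}$. ∎

The proof of Theorem 2.2 also yields a converse to the theorem of [17].

**Theorem 2.4.** *Suppose that the premises of a $\Phi_{\rm bi}$-property contain only limit figures, or only colimit figures. Then it is stable if and only if it is equivalent to an unconditional $\Phi_{\rm bi}$-property.*

These theorems are proved in Section 4. The restriction on the premises in the last one cannot be removed.

**Example 2.5.** Let $L$ be the lattice of subspaces of $\mathbb F_2^4$, which is simple. Choose hyperplanes $a,b$ and lines $c,d$ with $a\wedge b=c\vee d$. The four inequalities
$$a\le c\vee d,\qquad b\le c\vee d,\qquad a\wedge b\le c,\qquad a\wedge b\le d\tag{1}$$
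all fail in $L$. Let $P$ be the lattice generated by the set $L$ subject only to $a\wedge b\le c\vee d$. Let $\kappa$ be the kernel of $P\to L$, and let $\theta_1,\dots,\theta_4$ be the congruences of $P$ generated by the respective inequalities (1).

Since $\kappa$ is maximal, each $\theta_i\vee\kappa$ is the largest congruence. By congruence distributivity, so is $(\bigcap_i\theta_i)\vee\kappa$. Hence there are terms $p,q$ with $(p,q)\in\bigcap_i\theta_i\setminus\kappa$.

Consider the property of being a preorder in which $a\wedge b\le c\vee d$ implies $p\cong q$, the elements of $L$ now serving as variables. It is acyclic, hence stable. It fails in $L$. It holds in the free bounded lattice $F$ on the set $L$, because there Whitman's condition says that $a\wedge b\le c\vee d$ implies one of (1).

The quotient $Q\colon F\to L$ has a monotone section $\sigma$, which sends $x$ to the join of the generators below $x$. If $V$ is a functorial extension in $F$ for a sequent with unconditional premise, then $G\mapsto QV(\sigma G)$ is one in $L$. So our stable property cannot be expressed by functorial satisfaction of sequents with unconditional premises, constructible or not.

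**Corollary 2.6.** *In each of the three main settings, the set of stable finite properties is recursively enumerable and is not recursive.*

*Proof.* The blocks produced in Section 4 are disjoint unions of figures and isolated vertices, so they can be recognized syntactically. Satisfaction of a sequent is a first-order sentence about categories. We can therefore search for a finite acyclic property with such blocks, together with a first-order proof of equivalence.

By [20], there is a non-trivial finitely presented group $G$ all of whose non-trivial quotients have unsolvable word problem. In particular, $G$ has no non-trivial finite quotient. For a word $w$, consider the sequent saying that $w$ acts trivially in every action of $G$ on an object. If $w=1$ in $G$, it always holds. Otherwise it holds for finite sets and fails for the Stone space $\{0,1\}^G$. So it is stable if and only if $w=1$. ∎

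## 3. Preliminaries for the proof of the characterization theorem

Let $\mathbb C$ be small and finitely complete, and let $\mathsf y\colon\mathbb C\to\mathrm{Pro}(\mathbb C)$ be the canonical embedding. Cofiltered limits may be taken to be indexed by directed posets. We use the following facts. The first three are classical [2, 12], and the fourth is the uniformity lemma ([11]; see also [17, §4]).

- **(P1)** $\mathrm{Pro}(\mathbb C)$ is complete and cocomplete. The functor $\mathsf y$ is fully faithful and preserves finite limits and all existing colimits.
- **(P2)** Cofiltered limits in $\mathrm{Pro}(\mathbb C)$ commute with finite limits and finite colimits. Hence a pointwise cofiltered limit of structures on any sketch is again a structure.
- **(P3)** For cofiltered limits, $\hom(\lim_iX_i,\mathsf yC)\cong\operatorname{colim}_i\hom(X_i,\mathsf yC)$.
- **(P4)** For a finite category $\mathbb J$, every functor $\mathbb J\to\mathrm{Pro}(\mathbb C)$ is a cofiltered limit of functors $\mathsf yK_i$ with $K_i\colon\mathbb J\to\mathbb C$.

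Any functor $E$ between small categories extends to a functor $\mathrm{Pro}(E)$ preserving cofiltered limits.

We call an $\mathcal A$-structure in $\mathrm{Pro}(\mathbb C)$ *approximable* if it is isomorphic to $\lim_i\mathsf yK_i$ for a cofiltered system $(K_i)$ in $\mathcal A\mathbb C$. A *tower* is an inverse system indexed by $\mathbb N$.

## 4. Proof of the characterization theorem

### Step 1. Outline of the proof

Steps 2–4 show that structures on acyclic sketches are approximable, and deduce stability.

For the converse, Steps 5 and 6 unwind an arbitrary premise into an infinite sequence of layers. Finitely many layers form an acyclic sketch, while a structure on all the layers gives a structure on the original premise in the pro-completion. Steps 7 and 8 construct a category that has the given property and contains a generic layered structure. Step 9 applies stability to this category. Step 10 proves Theorem 2.4.

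### Step 2. Structures on blocks are approximable

Let $\mathbb C$ be a small $\Phi$-category, let $\mathcal Z$ be a block with shape $\mathcal J$, and let $X$ be a $\mathcal Z$-structure in $\mathrm{Pro}(\mathbb C)$. By (P4), $X|_{\mathcal J}\cong\lim_i\mathsf yK_i$. By Lemma 1.1(a), the system $(K_i)$ lifts to a system $(X_i)$ in $\mathcal Z\mathbb C$. By (P1) and (P2), $\lim_i\mathsf yX_i$ is a $\mathcal Z$-structure. Its restriction to $\mathcal J$ is isomorphic to that of $X$, so it is isomorphic to $X$ by Lemma 1.1(a).

### Step 3. Structures on acyclic sketches are approximable

We use induction on the number of blocks. Let $\mathcal Z$ be the first block of $\mathcal A$, and let $\mathcal A'$ be the acyclic sketch formed by the other blocks.

For a $\mathcal Z$-structure $X$ and an $\mathcal A'$-structure $Y$ in the same category, let $W(X,Y)$ be the set of ways of completing them to an $\mathcal A$-structure. An element is a family $w_e\colon X(z)\to Y(a)$, indexed by the arrows $e\colon z\to a$ leaving $\mathcal Z$, subject to finitely many equations. Since no arrow enters $\mathcal Z$, each equation has the form
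$$Y(q)\,w_e\,X(p)=Y(q')\,w_{e'}\,X(p')$$
for paths $p,p',q,q'$. Thus $W$ is a finite limit of hom-functors, contravariant in $X$ and covariant in $Y$. A morphism of $\mathcal A$-structures $(X,Y,w)\to(X',Y',w')$ is a pair $(f,g)$ with $gw=w'f$.

Let $(X,Y,w)$ be an $\mathcal A$-structure in $\mathrm{Pro}(\mathbb C)$. By Step 2 and the induction hypothesis, write
$$X=\lim_{i\in I}\mathsf yX_i,\qquad Y=\lim_{j\in J}\mathsf yY_j,$$
with projections $p_i,q_j$ and transition morphisms $p_{i'i},q_{j'j}$. Filtered colimits of sets commute with finite limits, so (P3) gives
$$W(X,\mathsf yY_j)\cong\operatorname{colim}_iW(X_i,Y_j).\tag{2}$$

Let $\Lambda$ be the set of triples $(i,j,v)$ with $v\in W(X_i,Y_j)$ and $\mathsf y(v)p_i=q_jw$. Put $(i,j,v)\le(i',j',v')$ when $i\le i'$, $j\le j'$ and $q_{j'j}v'=vp_{i'i}$. By (2), for each $j$ there is a triple $(i,j,v)$ for all sufficiently large $i$.

The poset $\Lambda$ is directed. Indeed, given $(i_k,j_k,v_k)$ for $k=1,2$, choose $(i,j,v)\in\Lambda$ with $i\ge i_1,i_2$ and $j\ge j_1,j_2$. The elements $q_{jj_k}v$ and $v_kp_{ii_k}$ have the same image in $W(X,\mathsf yY_{j_k})$. By (2), they become equal after $i$ is increased.

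The projections of $\Lambda$ to $I$ and $J$ are cofinal. Hence the limit over $\Lambda$ of the structures $\mathsf y(X_i,Y_j,v)$ has the form $(X,Y,w')$. Since $q_jw'=\mathsf y(v)p_i=q_jw$ for every triple, we have $w'=w$.

### Step 4. Acyclicity implies stability

For a sketch $\mathcal A$, define
$$L_{\mathcal A}\colon\mathrm{Pro}(\mathcal A\mathbb C)\to\mathcal A\,\mathrm{Pro}(\mathbb C),\qquad (K_i)\mapsto\lim_i\mathsf yK_i.$$
The graph of $\mathcal A$ is finite, so (P3) also holds for morphisms of $\mathcal A$-structures. Hence $L_{\mathcal A}$ is fully faithful. If $\mathcal A$ is acyclic, it is an equivalence by Step 3.

If $V\colon\mathcal A\mathbb C\to\mathcal B\mathbb C$ is a right inverse of restriction, then $L_{\mathcal B}\circ\mathrm{Pro}(V)\circ L_{\mathcal A}^{-1}$ is a right inverse of restriction up to natural isomorphism. Transport proves Theorem 2.1. With Lemma 1.1(a), it gives (ii)⇒(i) in Theorem 2.2.

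### Step 5. Unwinding a premise

Now let $\Sigma$ be stable, and fix a sequent $\mathcal A\vdash\mathcal B$ in $\Sigma$. We shall find acyclic constructible sequents that follow from $\Sigma$ and together imply this one.

We may assume that the marked figures of $\mathcal A$ are injective and pairwise disjoint. To achieve this, move the mark of each figure to a new disjoint copy, joined to the original by mutually inverse arrows and naturality conditions. Do the same in $\mathcal B$, restoring the old marks there by steps (C1). The resulting sequent is constructible and equivalent to the old one.

Let $\mathcal Z\subseteq\mathcal A$ consist of all the vertices and the marked figures. It is a disjoint union of figures and isolated vertices, hence a block. We define an infinite sketch $\mathcal S$ with the following data:

- for each $n\in\mathbb N$, a copy of $\mathcal Z$, called the *layer* $n$, with vertices $a_n$ and arrows $f^{(n)}$;
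- arrows $t\colon a_{n+1}\to a_n$ for each vertex $a$;
- arrows $f_n\colon a_{n+1}\to b_n$ for each arrow $f\colon a\to b$ of $\mathcal A$ not in $\mathcal Z$.

For $f$ in $\mathcal Z$, impose $tf^{(n+1)}=f^{(n)}t$, and write $f_n$ for the path on the left. For every $f$, impose $tf_{n+1}=f_nt$.

Choose $r$ larger than the length of every path in the commutativity conditions of $\mathcal A$. For such a path $p=f^k\cdots f^1\colon a\to b$, put
$$p_{[n]}=f^k_n\,f^{k-1}_{n+1}\cdots f^1_{n+k-1}\,t^{r-k}\colon a_{n+r}\to b_n.$$
For each condition $p=q$ of $\mathcal A$, impose $p_{[n]}=q_{[n]}$ for all $n$.

Let $\mathcal S_n$ be the part of $\mathcal S$ on the layers $0,\dots,n$. It is an acyclic $\Phi$-sketch, whose blocks are the layers in decreasing order.

### Step 6. The structures $\widehat U$ and $M^\sharp$

Let $U$ be an $\mathcal S$-structure in a small $\Phi$-category $\mathbb C$. Put $\widehat U(a)=\lim_n\mathsf yU(a_n)$, with projections $\pi_n$, and define $\widehat U(f)$ by
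$$\pi_n\widehat U(f)=\mathsf yU(f_n)\,\pi_{n+1}.$$
Then $\pi_n\widehat U(p)=\mathsf yU(p_{[n]})\pi_{n+r}$, so $\widehat U$ satisfies the commutativity conditions of $\mathcal A$. Its restriction to $\mathcal Z$ is the limit of the tower of layers, so it satisfies the convergence conditions by (P2). Thus $\widehat U$ is an $\mathcal A$-structure in $\mathrm{Pro}(\mathbb C)$.

An $\mathcal A$-structure $M$ in $\mathbb C$ gives a constant $\mathcal S$-structure $M^\sharp$. It sends $a_n$ to $M(a)$, each $t$ to an identity, and each copy of $f$ to $M(f)$. We have $\widehat{M^\sharp}\cong\mathsf yM$.

### Step 7. The sequents $\mathcal S_n\vdash\mathcal T_n$

Call a step applied to a $\Phi$-sketch *admissible* if every $\Phi$-category with the property $\Sigma$ satisfies it. Steps (C2)–(C4) are always admissible, and an admissible step remains so when the sketch is enlarged.

Put $\mathcal T_0=\mathcal S_0$. Obtain $\mathcal T_{n+1}$ from $\mathcal T_n\cup\mathcal S_{n+1}$ by one admissible step, taking any new vertices and arrows outside $\mathcal S$. Up to renaming, only countably many steps are available at each stage. We can therefore arrange that every step that is ever admissible is eventually performed.

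By induction, each $\mathcal S_n\vdash\mathcal T_n$ is constructible and follows from $\Sigma$. Indeed, the steps leading from $\mathcal S_n$ to $\mathcal T_n$ also lead from $\mathcal S_{n+1}$ to $\mathcal T_n\cup\mathcal S_{n+1}$, and they remain admissible.

The union $\mathcal T=\bigcup_n\mathcal T_n$ is closed under (C2)–(C4), and it has the following property.

> $(*)$ If a condition holds in every $\mathcal T_n$-structure in every $\Phi$-category with the property $\Sigma$, then it belongs to $\mathcal T$.

In particular, $\mathcal T$ contains every condition that follows, in all categories, from finitely many of its conditions.

### Step 8. The category $\mathbb G$

Let $\mathbb G$ have the vertices of $\mathcal T$ as objects. Its morphisms are the paths of $\mathcal T$, two paths being identified when their equality is a condition of $\mathcal T$. By $(*)$, this relation is a congruence. By (C2), every morphism is represented by an arrow.

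We claim that a figure of $\Phi$ drawn in $\mathcal T$ is a structure in $\mathbb G$ if and only if it is marked.

The cones and cocones of a marked figure commute by $(*)$. Any competing cone or cocone factors through them by (C4), and the factorization is unique by $(*)$. So marked figures are structures, and $\mathbb G$ is a $\Phi$-category by (C3). Conversely, a figure that is a structure in $\mathbb G$ is isomorphic to a marked figure on the same base. The isomorphism is expressed by finitely many conditions of $\mathcal T$, so the figure is marked by $(*)$.

Next, $\mathbb G$ has the property $\Sigma$. It suffices to check each step $\mathcal B'\vdash\mathcal B''$ of kind (C1) in a sequent of $\Sigma$. By Lemma 1.1(a), this step is admissible. Given a $\mathcal B'$-structure in $\mathbb G$, represent its morphisms by arrows. By the claim and by finiteness, this gives a morphism of sketches $\mathcal B'\to\mathcal T_n$ for some $n$. By $(*)$, the image of the additional condition of $\mathcal B''$ belongs to $\mathcal T$. Hence it holds in $\mathbb G$.

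Let $U$ be the $\mathcal S$-structure in $\mathbb G$ given by the inclusion $\mathcal S\subseteq\mathcal T$. Since $\Sigma$ is stable, $\widehat U$ extends to a $\mathcal B$-structure $H$ in $\mathrm{Pro}(\mathbb G)$.

### Step 9. Stability implies acyclicity

Let $\mathbb D$ be a small $\Phi$-category satisfying all the sequents $\mathcal S_n\vdash\mathcal T_n$. Let $M$ be an $\mathcal A$-structure in $\mathbb D$.

The restriction of $M^\sharp$ to each $\mathcal S_n$ extends to $\mathcal T_n$, and these extensions can be chosen compatibly. Indeed, by Lemma 1.1(a), an extension to $\mathcal T_{n+1}$ restricts on $\mathcal T_n$ to a structure isomorphic to the one already chosen. The isomorphism can be taken to be the identity on $\mathcal S_n$, and then transport along it changes nothing on $\mathcal S_{n+1}$.

We obtain a $\mathcal T$-structure in $\mathbb D$, and hence a functor $E\colon\mathbb G\to\mathbb D$ with $EU=M^\sharp$. By the claim in Step 8, $E$ preserves the figures of $\Phi$. So does $\mathrm{Pro}(E)$, by Step 2 and (P2). Therefore $\mathrm{Pro}(E)H$ is a $\mathcal B$-structure, whose restriction to $\mathcal A$ is
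$$\mathrm{Pro}(E)\widehat U\cong\widehat{M^\sharp}\cong\mathsf yM.$$
Thus $\mathsf yM$ extends to $\mathcal B$. By Lemma 1.1(b), so does $M$.

Collecting the sequents $\mathcal S_n\vdash\mathcal T_n$ for all members of $\Sigma$ gives an acyclic property equivalent to $\Sigma$. Small $\Phi$-categories form an elementary class, and sequents are first-order sentences. So if $\Sigma$ is finite, finitely many of these sequents suffice by compactness. This proves Theorem 2.2. ∎

### Step 10. Premises without colimits

Only the necessity in Theorem 2.4 remains. By Corollary 2.3 and duality, we may assume that $\mathcal A$ has only limit figures. We replace $\mathcal S_n\vdash\mathcal T_n$ by an equivalent unconditional sequent.

Let $\mathbb J$ be the category presented by the graph of $\mathcal S_n$, its commutativity conditions and the commutativity of its marked cones. It is finite, since the graph has no oriented cycles. Given a functor $G$ from $\mathbb J$ to a finitely bicomplete category, we modify it at the layers $n,n-1,\dots,0$ in turn.

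Let $\iota$ be the full inclusion of the current layer in $\mathbb J$. Replace the vertex of each cone of $G\iota$ by the limit of its base. This gives a diagram $X$ and a canonical morphism $G\iota\to X$. Replace $G$ by the pushout of
$$G\longleftarrow\mathrm{Lan}_\iota(G\iota)\longrightarrow\mathrm{Lan}_\iota X.$$
On the current layer the pushout is $X$, because $\iota$ is fully faithful. The layers already treated are unchanged, because both Kan extensions are initial there.

The final result $G'$ is an $\mathcal S_n$-structure, and $G'\cong G$ if $G$ was already one. The construction uses only finite limits, finite colimits and induced morphisms. It is therefore described by a constructible extension of the underlying sketch of $\mathbb J$ that all finitely bicomplete categories satisfy. Follow this extension by the steps of $\mathcal S_n\vdash\mathcal T_n$, applied to $G'$. The resulting sequent is unconditional and equivalent to $\mathcal S_n\vdash\mathcal T_n$. ∎

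## 5. The five open cases

### 5.1. Regular protomodular categories

**Theorem 5.1.** *The pro-completion of a small regular protomodular category is regular protomodular.*

*Proof.* It is regular by [4], and it satisfies the sequent of Example 1.3 by Theorem 2.2. ∎

### 5.2. Mal'tsev, protomodular and Gumm categories

**Theorem 5.2.** *There is a small pointed finitely bicomplete category $\mathbb C$, which is protomodular and Gumm, such that:*

(a) *there is no conservative finite limit preserving functor from $\mathbb C$ to a Mal'tsev category with limits of towers;*

(b) *$\mathrm{Pro}(\mathbb C)$ is not Gumm.*

*In particular, $\mathrm{Pro}(\mathbb C)$ is neither Mal'tsev nor protomodular.*

The construction combines the protomodularity identities of [8], partial algebras as in [16], and a chain of partial operations of the kind that produces long regular decompositions (cf. [18]). Whenever an operation is undefined, a non-zero vector will record that fact. Monomorphisms cannot destroy such a record, but towers can.

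*Proof.* **The category $\mathbb C$.** Let $\mathcal D$ be the variety generated by $\{0,1\}$ with the constant $0$ and Boolean difference $x\setminus y$. Up to exchanging $0$ and $1$, this is the variety of implication algebras, so it is congruence distributive [21]. In an algebra of $\mathcal D$, call the triples $(x\setminus y,\ y\setminus x,\ y)$ *special*.

For $N\in\mathbb N$, an object of $\mathbb C_N$ consists of a countable $X\in\mathcal D$, a countable $\mathbb F_2$-vector space $W$, and partial operations
$$g_0,\dots,g_N\colon X^3\rightharpoonup W,\qquad\theta\colon X^3\rightharpoonup X.$$
They are subject to the following rules:

- $g_0$ is total, and $g_{j+1}(\tau)$ is defined exactly when $g_j(\tau)$ is defined and zero;
- $\theta(\tau)$ is defined exactly when $g_N(\tau)$ is defined and zero;
- $\theta(x\setminus y,\ y\setminus x,\ y)$ is defined and equals $x$.

Morphisms are pairs of homomorphisms preserving the partial operations. These objects are the countable models of a finitary essentially algebraic theory with finitely many operations [1], so $\mathbb C_N$ is finitely bicomplete. We replace it by a small equivalent category. It has the zero object $(0,0)$. Finite limits are computed in each sort, an operation being defined when it is defined in every component.

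By induction along $g_0,\dots,g_N,\theta$, a monomorphism reflects the definedness of each operation. In particular, the forgetful functor to $\mathcal D\times\mathbf{Vect}_{\mathbb F_2}$ is conservative. Congruence modular varieties are Gumm [14], so $\mathbb C_N$ is Gumm by Lemma 1.1(b).

To check protomodularity, suppose that a subobject contains the kernel of a split epimorphism $p$ and its section $s$. Then it contains the whole vector space sort. For $x$ in the first sort, put $y=sp(x)$. The subobject contains $x\setminus y$, $y\setminus x$ and $y$, so it contains their image $x$ under $\theta$. Hence it is the whole object.

Let $\mathbb C$ be a non-principal ultraproduct of the categories $\mathbb C_N$. By Łoś's theorem, it is pointed, finitely bicomplete, protomodular and Gumm.

**Partial algebras as towers.** Let $\mathbb S$ be the category of finite $X\in\mathcal D$ with a partial operation $\theta$ satisfying the third rule above. The domain of $\theta$ can now be any set of triples containing the special ones. Morphisms preserve $\theta$ wherever it is defined, and finite limits are computed as before.

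For $X\in\mathbb S$ and $0\le k\le N$, define $X\langle k\rangle=(X,\mathbb F_2)\in\mathbb C_N$ as follows. On the domain of $\theta$, all $g_j$ vanish. Outside it, $g_j=0$ for $j<k$, and $g_k=1$. For $\varphi\colon X\to Y$ in $\mathbb S$ and $k<l\le N$, the pair
$$(\varphi,0)\colon X\langle k\rangle\to Y\langle l\rangle$$
is a morphism. Indeed, if $g_j(\tau)$ is defined, then either $\theta(\tau)$ is defined or $j\le k<l$, and in both cases $g_j(\varphi\tau)=0$.

Let $X_n\in\mathbb C$ be the class of $(X\langle N-n\rangle)_{N\ge n}$. We obtain morphisms $(\varphi,0)\colon X_m\to Y_n$ for all $m>n$. In particular, the $X_n$ form a tower.

Let $\mathbb E$ have finite limits and limits of towers, and let $F\colon\mathbb C\to\mathbb E$ preserve finite limits. Then
$$\widehat F(X)=\lim_nF(X_n)$$
defines a functor $\mathbb S\to\mathbb E$. We claim that it preserves finite limits.

If $\theta$ is total on $X$, all transition morphisms are the same idempotent, which splits through the object $X^\circ=(X,0)$. Hence
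$$\widehat F(X)\cong F(X^\circ).\tag{3}$$
In particular, $\widehat F$ preserves the terminal object.

For a pullback $P=X\times_ZY$ in $\mathbb S$, put $L_n=X_{n+1}\times_{Z_n}Y_{n+1}$. Then
$$\lim_nF(L_n)\cong\widehat FX\times_{\widehat FZ}\widehat FY.$$
In the $N$-th component, the first sort of $L_n$ is $P$, with the same $\theta$. Outside the domain of $\theta$, the operation $g_j$ is defined only for $j\le N-n-1$. So $(1,0)$ is a morphism $L_n\to P_n$. The comparison $P_{n+2}\to L_n$ is also $(1,0)$, and the composites of these morphisms are transition morphisms. They therefore induce mutually inverse morphisms on the limits. This proves the claim.

**Proof of (a).** Let $T\in\mathbb S$ be $\{0,1\}$ with the total operation $\theta(u,v,y)=u\vee(y\setminus v)$. Let
$$R=\{(0,0),(1,0),(0,1)\}\subseteq T\times T,$$
with $\theta$ defined whenever its value in $T\times T$ lies in $R$. This is a relation in $\mathbb S$. Both axes $T\to T\times T$ factor through it, and its pullback along the diagonal is $0$.

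Suppose that $\mathbb E$ is Mal'tsev. Let $x$ be the identity of $\widehat FT$, and let $o$ be the image of the zero endomorphism of $T$. The relation $\widehat FR$ contains $(x,o)$, $(o,o)$ and $(o,x)$. Being difunctional, it contains $(x,x)$. Thus its pullback $\widehat F0\to\widehat FT$ along the diagonal is invertible. By (3), $F$ inverts the non-invertible morphism $T^\circ\to0$.

**Proof of (b).** We first show that $\widehat{\mathsf y}\colon\mathbb S\to\mathrm{Pro}(\mathbb C)$ is conservative. As it preserves kernel pairs, it suffices to consider a monomorphism $\varphi\colon X\to Y$ that it inverts. By (P3), there are $m\ge1$ and $d\colon Y_m\to X_1$ such that $(\varphi,0)d\colon Y_m\to Y_0$ is the transition morphism. This equation holds in some $\mathbb C_N$ with $N\ge m$. There the first component of $d$ is a section of $\varphi$ in $\mathbb S$, so $\varphi$ is invertible.

By Lemma 1.1(b), it remains to show that $\mathbb S$ is not Gumm. The set $M$ of special triples in $T^3$ has four elements. Call the other four $a,b,c,d$, and consider the partitions
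$$\rho=M\,|\,ab\,|\,cd,\qquad\sigma=M\,|\,ac\,|\,bd,\qquad\kappa=M\,|\,ab\,|\,c\,|\,d.$$
As relations, they are subsets of $T^3\times T^3=(T\times T)^3$ containing the special triples. Restricting the operation $\theta$ of $T\times T$ to each of them gives three equivalence relations on $T$ in $\mathbb S$, with $\rho\wedge\sigma\le\kappa\le\rho$.

The functor $\operatorname{dom}\theta\colon\mathbb S\to\mathbf{Set}$ preserves finite limits and sends these relations back to the three partitions. The partitions violate the Gumm condition at $a,b,c,d$. Hence the relations violate it in $\mathbb S$. ∎

By Corollary 2.3, these three properties also fail to be stable under the ind-completion of finitely bicomplete categories.

### 5.3. Strongly protomodular categories

A pointed protomodular category is *strongly protomodular* if, for each object $B$, the kernel functor on the category of split epimorphisms onto $B$ reflects normal monomorphisms [5, 6]. This property is not stable even among semi-abelian categories. A different pathology of actions of pro-objects, for Lie algebras, was found by Voronetsky [22].

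**Theorem 5.3.** *The category $\mathbb C$ of countable non-associative algebras over $\mathbb F_2$ is semi-abelian and strongly protomodular, but $\mathrm{Pro}(\mathbb C)$ is not strongly protomodular.*

*Proof.* The category $\mathbb C$ is essentially small and closed under finite limits and colimits in a semi-abelian variety. Suppose that $K'\rtimes B\subseteq K\rtimes B$ and that $K'$ is an ideal of $K$. Then $K'$ is closed under multiplication by $K$ and by $B$, so it is an ideal of $K\rtimes B$. Hence $\mathbb C$ is strongly protomodular.

Let $A$ have basis $k,b,e_0,e_1,\dots$, the only non-zero products of basis vectors being
$$ke_j=e_{j-1}\quad(j\text{ odd}),\qquad be_j=e_{j-1}\quad(j>0\text{ even}).$$
The projection $p\colon A\to B=\mathbb F_2b$ is split by the inclusion $s$. Let $K$ be its kernel, and let $N_i$ be the span of the $e_j$ with $j\ge i$. For even $i$, $N_i$ is an ideal of $K$. For odd $i$, $N_i\oplus B$ is a subalgebra of $A$.

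Thus $A'=\lim_{i\text{ odd}}\mathsf y(N_i\oplus B)$ is a subobject of the split epimorphism $\mathsf yp$, with kernel $N=\lim_i\mathsf yN_i$. The subobject $N$ is normal in $\mathsf yK$, being the kernel of
$$\mathsf yK\to\lim_{i\text{ even}}\mathsf y(K/N_i).$$

Suppose that $\mathrm{Pro}(\mathbb C)$ is strongly protomodular. Then $A'$ is the inverse image under $\mathsf y\langle sp,1\rangle$ of an equivalence relation $R\le\mathsf y(A\times_BA)$. Consequently $N$ is the zero class of $R$.

Write $R$ as a cofiltered limit of algebras with compatible morphisms to $A\times A$, and let $R_\lambda$ be their images. Applying (P2) to the coimage figure gives $R=\lim_\lambda\mathsf yR_\lambda$. Each $R_\lambda$ is reflexive, so it is the congruence of an ideal $I_\lambda$ of $A$. Therefore
$$\lim_i\mathsf yN_i=\lim_\lambda\mathsf yI_\lambda$$
as subobjects of $\mathsf yA$. Using (P3) twice, we find $\lambda$ and $i$ with $N_i\subseteq I_\lambda\subseteq N_1$. But every ideal containing $e_i$ contains $e_0$, and $e_0\notin N_1$. This is a contradiction. ∎

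## 6. Concluding remarks

### 6.1. Beyond constructibility

Theorem 2.1 allows arbitrary functorial extensions. The converse uses constructibility to descend from $\mathrm{Pro}(\mathbb D)$ to $\mathbb D$, and it uses the setting to ensure that the relevant colimits exist and are preserved. We have not determined what happens without these assumptions, nor for properties of a fixed internal structure.

### 6.2. Adding finite colimits

One use of stability in [17] is to apply proofs involving colimits to categories that lack them. Theorem 5.2 rules out doing this for all Mal'tsev categories by embedding them in complete Mal'tsev categories. It leaves open whether every small Mal'tsev category admits a conservative finite limit preserving functor to a finitely bicomplete Mal'tsev category.
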